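# Polar Codes for Binary-Input Energy-Harvesting Channels Have Scaling Exponent at Most 4.25

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Tan proved that save-and-transmit polar codes have scaling exponent at most 4.714 on every binary-input energy-harvesting (EH) channel whose energy arrivals have finite variance. We lower this bound to 4.25 for the same family of codes, assuming only a finite moment of order 17/13. The bound also holds for all binary-input memoryless channels without an energy constraint. There it improves the bound 4.63 of Wang, Lin, Vardy and Gabrys, and comes close to the value of about 4.2 conjectured for the binary symmetric channel. The proof tracks two channel parameters jointly, one of which is squared by each of the two polar transforms.

## I. Introduction

### A. Energy-Harvesting Channels

An EH transmitter collects random amounts of energy in an unlimited battery. Sending a 1 costs one unit, sending a 0 is free, and energy cannot be spent before it arrives. In the save-and-transmit strategy of Ozel and Ulukus [2], the transmitter first charges the battery and then sends an ordinary codeword. Fong, Tan and Yang [3] analyzed this strategy at finite blocklength. Fong and Tan [1] combined it with the polar codes of Honda and Yamamoto [4] and bounded the resulting scaling exponent by 4.714.

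### B. Polar Codes

A family of codes has scaling exponent at most $\mu$ if its gap to capacity is $O(n^{-1/\mu})$ at blocklength $n$ and fixed error probability. For Arıkan's polar codes [5] on symmetric channels, Hassani, Alishahi and Urbanke [6] obtained $3.579\le\mu\le6$. The upper bound was reduced to 5.702 in [7] and to 4.714 in [8], which is the result used in [1]. The best earlier bound that we know of is 4.63, due to Wang, Lin, Vardy and Gabrys [9].

Numerical estimates are about 3.63 for the erasure channel and 4 for the binary-input Gaussian channel. A value of about 4.2 is conjectured for the binary symmetric channel (BSC); see [10]. Exponents arbitrarily close to 2 are attainable with large kernels [11], [12]. As in [1], our subject is the original $2\times2$ kernel.

### C. Main Contribution

We prove the bound $\mu\le17/4$, with or without EH constraints.

Following [6] and [8], we construct a potential whose mean contracts at each polarization step. The potential in [8] depends only on the Bhattacharyya parameter $Z$, which is squared by the plus transform. Ours depends on the product $ZB$, where the $\chi^2$-type parameter $B$ is squared by the minus transform. The exact recursions for $Z$ and $B$ differ from those of an erasure channel by two nonnegative quadratic forms. Three lower bounds on these forms yield the contraction.

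The pair $(Z,1-B)$ was used for LDPC codes by Wang, Kulkarni and Poor [13], and $B$ appears in Dumer's proof of polarization [14]. The moment and Fourier representations that we use are standard [15]; see also [16]. One of our three bounds exploits a restriction on channels produced by a plus transform, an idea introduced with a different inequality in [9]. The restriction used here persists under all subsequent transforms. The code construction and its error analysis follow [1] and [4].

### D. Paper Outline

Section II gives the model, the polarization lemmas and the main theorem. Section III deduces the theorem from the lemmas, and Section IV discusses what remains open. The lemmas are proved in the appendices.

### E. Notation

Logarithms and entropies are in base 2, and $h_2$ is the binary entropy function. We write $a_+=\max\{a,0\}$ for the positive part of a real expression $a$, and $\|p-r\|$ for total variation distance. Decimal constants are exact unless described as rounded or followed by an ellipsis.

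## II. Problem Formulation, Preliminaries and Main Result

### A. Binary-Input EH Channel

Let $q_{Y|X}$ be a memoryless channel with input alphabet $\{0,1\}$ and a finite output alphabet. The energy arrivals $E_1,E_2,\dots$ are i.i.d., nonnegative, and independent of the message and the channel noise. We assume
$$\mathrm E[E_1]=P>0,\qquad \mathrm E[E_1^{17/13}]<\infty .$$
The input $X_i$ is a function of a uniform message and of $E^i$. It must satisfy $\sum_{l\le i}X_l\le\sum_{l\le i}E_l$ for all $i$. Put
$$\mathrm C(q_{Y|X};P)=\max_{p_X:\,\mathrm E[X]\le P}I(X;Y).$$
In [1] the constraint is written as $\mathrm E[X]=P$. Our results hold under either convention, because they are proved for every $p_X$ with $\mathrm E[X]\le P$.

### B. Polarization for Binary Memoryless Channels

A *pair* $\Omega=(X;Y)$ consists of a bit $X$, not necessarily uniform, and a finite-valued observation $Y$. Define
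$$D=\mathrm E[(-1)^X\mid Y],\qquad z=\sqrt{1-D^2},\qquad Z(\Omega)=\mathrm E[z],\qquad B(\Omega)=\mathrm E[D^2].$$
Thus $Z$ is the Bhattacharyya parameter. Since $0\le z\le1$ and $4p(1-p)\le h_2(p)\le2\sqrt{p(1-p)}$,
$$1-Z\le B\le1-Z^2,\qquad 1-B\le H(X|Y)\le Z. \tag{1}$$
From two independent copies of $\Omega$, form
$$\Omega^-=(X_1\oplus X_2;\,Y_1,Y_2),\qquad \Omega^+=(X_2;\,X_1\oplus X_2,Y_1,Y_2).$$

Call $\Omega$ *regular* if $\mathrm E[z^2]\le2\mathrm E[z^4]$.

**Lemma 1.** For every pair $\Omega$, the pair $\Omega^+$ is regular. If $\Omega$ is regular, then so is $\Omega^-$.

The next lemma is the main step of the paper.

**Lemma 2.** Let $\Phi=(ZB)^{3/4}-0.16\,(ZB)^{5/4}$. Every regular pair satisfies
$$\Phi(\Omega^+)+\Phi(\Omega^-)\le1.699\,\Phi(\Omega).$$

The exponent $17/4$ arises from the inequality
$$1.699/2=0.8495<2^{-4/17}=0.84951\ldots$$

**Lemma 3.** There is an absolute constant $t_0$ with the following property. For any pair and any $n=2^k$, at most $t_0n^{13/17}$ of the $n$ pairs obtained by $k$ transforms satisfy $\min\{Z,B\}>n^{-4}$.

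Lemmas 1, 2 and 3 are proved in Appendices A, B and C, respectively.

### C. Definitions of Polar Codes

Fix $p_X$ and $n=2^k$. Let $p$ be the law under which the $(X_i,Y_i)$ are i.i.d. according to $p_Xq_{Y|X}$ and
$$U^n=X^nG_n,\qquad G_n=\begin{bmatrix}1&0\\1&1\end{bmatrix}^{\otimes k}=G_n^{-1}.$$
Conditional laws of bits given null events are taken to be uniform.

By the usual polar recursion [4], [5], the pairs $(U_i;U^{i-1},Y^n)$ are the $k$-fold transforms of $(X;Y)$. Likewise, the pairs $(U_i;U^{i-1})$ are the $k$-fold transforms of $X$ with a constant observation.

**Definition 1** ([1], [4]). A *polar code* has the information set
$$\mathcal I=\{i:\ Z(U_i;U^{i-1},Y^n)\le n^{-4},\ \ Z(U_i;U^{i-1})\ge1-n^{-4}\},$$
computed under $p$. The bits $U_{\mathcal I}$ carry the uniform message. For $i\notin\mathcal I$, the encoder sets $U_i=\psi_i(U^{i-1})$, where the map $\psi_i$ is known to the decoder. The codeword is $\tilde X^n=U^nG_n$.

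The decoder estimates the bits in order from the channel output and its earlier estimates. It applies $\psi_i$ when $i\notin\mathcal I$. When $i\in\mathcal I$, it applies the maximum a posteriori rule $\varphi_i$ for $p_{U_i|U^{i-1},Y^n}$.

### D. The EH Transmission Strategy

**Definition 2** ([1]). A *save-and-transmit $(m,n,\varepsilon)$-polar code* sends 0 in the first $m$ slots. In slot $m+i$, for $1\le i\le n$, it sends $\tilde X_i$ if the battery permits and 0 otherwise. The polar decoder is applied to the last $n$ outputs, and the average error probability must be at most $\varepsilon$.

### E. Scaling Exponent

**Definition 3** ([1]). Let
$$\mu^{\text{PC-EH}}_\varepsilon=\liminf_{N\to\infty}\ \inf\ \frac{-\log N}{\log\bigl|\mathrm C(q_{Y|X};P)-|\mathcal I|/N\bigr|},$$
where the infimum is over save-and-transmit $(m,n,\varepsilon)$-polar codes with $m+n=N$. The quotient is 0 if the gap vanishes. The exponent $\mu_\varepsilon^{\text{PC-BMC}}$ is defined in the same way with no energy constraint, $m=0$, and the unconstrained capacity.

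**Theorem 1.** For every $\varepsilon\in(0,1)$ and every binary-input EH channel as in Section II-A,
$$\mu_\varepsilon^{\text{PC-EH}}\le4.25 .$$
Moreover, $\mu_\varepsilon^{\text{PC-BMC}}\le4.25$ for every binary-input memoryless channel, symmetric or not.

## III. Proof of the Main Result

### A. Polar Codes with Randomized Frozen Bits

Choose all the values $\psi_i(u^{i-1})$ independently, with laws $p_{U_i|U^{i-1}}(\cdot|u^{i-1})$. The encoder then produces $U^n$ with law
$$r(u^n)=2^{-|\mathcal I|}\prod_{i\notin\mathcal I}p(u_i|u^{i-1}).$$

**Lemma 4.** There is an absolute constant $t_1$ such that
$$\bigl||\mathcal I|/n-I(X;Y)\bigr|\le t_1n^{-4/17}. \tag{2}$$
In addition,
$$\|p_{U^n}-r\|\le n^{-3/2},\qquad \Pr\nolimits_p\{\exists i\in\mathcal I:\ U_i\ne\varphi_i(U^{i-1},Y^n)\}\le n^{-3}. \tag{3}$$

*Proof.* The numbers $I_i=H(U_i|U^{i-1})-H(U_i|U^{i-1},Y^n)$, computed under $p$, lie in $[0,1]$ and sum to $nI(X;Y)$. For $i\in\mathcal I$, (1) gives
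$$H(U_i|U^{i-1})\ge1-2n^{-4},\qquad I_i\ge1-3n^{-4}.$$
Hence $nI(X;Y)\ge|\mathcal I|-3n^{-3}$.

By Lemma 3, for all but $2t_0n^{13/17}$ indices, both pairs in the definition of $\mathcal I$ satisfy $\min\{Z,B\}\le n^{-4}$. If such an index is outside $\mathcal I$, then
$$B(U_i;U^{i-1},Y^n)\le n^{-4}\quad\text{or}\quad Z(U_i;U^{i-1})\le n^{-4}.$$
In either case $I_i\le n^{-4}$ by (1). Thus $nI(X;Y)\le|\mathcal I|+2t_0n^{13/17}+n^{-3}$, which proves (2).

The relative entropy of $p_{U^n}$ with respect to $r$ is $\sum_{i\in\mathcal I}(1-H(U_i|U^{i-1}))\le2n^{-3}$. Pinsker's inequality gives the first part of (3). The second is a union bound, since the maximum a posteriori error probability of a pair is at most its $Z$. ∎

### B. Save-and-Transmit Polar Codes

**Theorem 2.** Fix $\varepsilon\in(0,1)$ and the law of $E_1$. There is a constant $t$ such that the following holds for all sufficiently large $n=2^k$. For every $q_{Y|X}$ and every $p_X$ with $\mathrm E[X]\le P$, there is a save-and-transmit $(m,n,\varepsilon)$-polar code with
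$$m\le tn^{13/17},\qquad\left|\frac{|\mathcal I|}{m+n}-I(X;Y)\right|\le tn^{-4/17}.$$

*Proof.* Take $m=\lceil An^{13/17}\rceil$, with $A$ chosen below, and let $n$ be large enough that $m\le n$. The rate bound follows from (2).

Use the randomized frozen bits. In each slot, generate a channel output for each of the two possible inputs. Let $\tilde Y^n$ be the outputs corresponding to the intended codeword $\tilde X^n$. Decoding succeeds unless one of the following events occurs:
$$\mathcal E_1=\{\exists i\in\mathcal I:U_i\ne\varphi_i(U^{i-1},\tilde Y^n)\},\qquad
\mathcal E_2=\Bigl\{\exists i\le n:\sum_{l\le i}\tilde X_l>\sum_{l\le m+i}E_l\Bigr\}.$$
By (3), replacing the law $r$ of $U^n$ by $p_{U^n}$ changes the probability of their union by at most $n^{-3/2}$. After this replacement, $\Pr\{\mathcal E_1\}\le n^{-3}$ and the $\tilde X_l$ are i.i.d.

On $\mathcal E_2$, one of the centered random walks
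$$\sum_l(\tilde X_l-\mathrm E[X]),\qquad \sum_l(P-E_l)$$
exceeds $mP/2$ within $2n$ steps. The von Bahr–Esseen inequality [17] states that $\mathrm E|\sum\xi_l|^a\le2\sum\mathrm E|\xi_l|^a$ for independent centered $\xi_l$ and $1\le a\le2$. Together with Doob's maximal inequality, it gives
$$\Pr\{\mathcal E_2\}\le\frac{4n\,(1+\mathrm E|E_1-P|^{17/13})}{(mP/2)^{17/13}}\le\frac{4\,(1+\mathrm E|E_1-P|^{17/13})}{(AP/2)^{17/13}} .$$
Choose $A$ so that this is at most $\varepsilon/2$. The total error probability is then at most $\varepsilon$ for large $n$, and some deterministic choice of the maps $\psi_i$ does at least as well. ∎

*Proof of Theorem 1.* Apply Theorem 2 to a maximizing $p_X$. Since $N=m+n\le2n$, the quotient in Definition 3 is at most
$$\frac{k+1}{4k/17-\log t}$$
for large $k$, and this tends to $17/4$. Without an energy constraint, the same proof applies with $m=0$ and with $\mathcal E_2$ omitted. ∎

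## IV. Concluding Remarks

The moment order $17/13$ cannot be lowered in Theorem 2, even if arbitrary codes are allowed. To see this, take a noiseless channel and Pareto arrivals with mean $P<1/2$ and tail index $\alpha\in(1,17/13)$. By the stable limit theorem, the total energy is at most $NP-N^{1/\alpha}$ with probability tending to some $\pi_0>0$. On that event, at most $2^{Nh_2(P-N^{1/\alpha-1})}$ words can be sent. For $\varepsilon<\pi_0$, the gap to capacity is therefore at least a constant times $N^{1/\alpha-1}$, which is not $O(N^{-4/17})$.

We have not determined the best universal exponent. In particular, Theorem 1 neither proves nor disproves the conjectured value of about 4.2 for the BSC. If that conjecture is correct, our universal bound can be improved by only about 0.05.

## Appendix A: One Polarization Step and Proof of Lemma 1

### A. Exact recursions

For $j\ge0$ put
$$B_j=\mathrm E[D^{2j}],\qquad \Delta_j=B_j-B_{j+1}=\mathrm E[z^2D^{2j}],$$
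so that $B_0=1$ and $B_1=B$. Let $K$ be the positive integer-valued random variable with $\mathrm E[s^K]=1-\sqrt{1-s}$. Then
$$\tau_j:=\Pr\{K>j\}=\binom{2j}{j}4^{-j},\qquad c_j:=\Pr\{K=j\}=\frac{\tau_j}{2j-1}\quad(j\ge1),$$
and $\mathrm E[B_K]=1-Z$. Define
$$V=\operatorname{Var}(B_K),\qquad Q=\sum_{j\ge1}\Delta_j^2,\qquad \delta=Z+B-1.$$
We have
$$\delta=\mathrm E[z(1-z)]=\sum_{j\ge1}\tau_j\Delta_j,\qquad 0\le\delta\le\tfrac14,\qquad\sqrt{ZB}\le\tfrac{1+\delta}2\le\tfrac58. \tag{4}$$

The minus transform has $D^-=D_1D_2$. Hence $B_j^-=B_j^2$ and $1-Z^-=\mathrm E[B_K^2]$.

For the plus transform, condition on $Y_1,Y_2$. The sign $(-1)^{X_1\oplus X_2}$ equals $\sigma\in\{\pm1\}$ with probability $(1+\sigma D_1D_2)/2$, and in that case $z^+=z_1z_2/(1+\sigma D_1D_2)$. Therefore $Z^+=Z^2$ and, with $0/0=0$,
$$1-B^+=\mathrm E\frac{z_1^2z_2^2}{1-D_1^2D_2^2}=\sum_{j\ge0}\Delta_j^2.$$
In summary,
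$$Z^+=Z^2,\quad B^+=2B-B^2-Q,\qquad B^-=B^2,\quad Z^-=2Z-Z^2-V. \tag{5}$$

### B. Proof of Lemma 1

On $\{z>0\}$ write $D=\tanh\Lambda$, so that $z=\operatorname{sech}\Lambda$. Set $\Lambda=0$ elsewhere. When $z_1z_2>0$, we have $z^+=\operatorname{sech}(\Lambda_1+\sigma\Lambda_2)$, and $z^+$ times the conditional probability of $\sigma$ is $z_1z_2/2$.

Differentiating the Fourier identity $\operatorname{sech}a=\int_0^\infty\cos(\omega a)\operatorname{sech}(\pi\omega/2)\,d\omega$ twice gives
$$2\operatorname{sech}^3a-\operatorname{sech}a=\int_0^\infty\omega^2\cos(\omega a)\operatorname{sech}(\pi\omega/2)\,d\omega .$$
Substitute $a=\Lambda_1+\sigma\Lambda_2$, multiply by $z_1z_2/2$, sum over $\sigma$ and take expectations. This yields
$$\mathrm E[2(z^+)^4-(z^+)^2]=\int_0^\infty\omega^2\bigl(\mathrm E[z\cos(\omega\Lambda)]\bigr)^2\operatorname{sech}(\pi\omega/2)\,d\omega\ge0 .$$
So $\Omega^+$ is regular.

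Regularity is equivalent to $\Delta_1\le\Delta_0/2$. If it holds for $\Omega$, then
$$\Delta_1^-=\Delta_1(B_1+B_2)\le\tfrac12\Delta_0(1+B_1)=\tfrac12\Delta_0^- .\qquad∎$$

### C. Three lower bounds

**Proposition 5.** Every regular pair satisfies
$$V+Q\ge2.59\,\delta^2,\qquad \sqrt Q\ge1.62\,\delta-0.175B,\qquad\sqrt V\ge1.62\,\delta-0.175Z. \tag{6}$$

*Proof of the first bound.* Set
$$(\rho_1,\rho_2,\rho_3,\rho_4)=(4.51,\ 6.25,\ 7.81,\ 9.26),\qquad \rho_j=(4j+12)/3\quad(j\ge5).$$
We claim that
$$\frac1{\rho_j-1}\le c_{j+1}+\frac1{\rho_{j+1}}\qquad(j\ge1). \tag{7}$$
For $j\le4$, substitute $(c_2,c_3,c_4,c_5)=(\frac18,\frac1{16},\frac5{128},\frac7{256})$. For $j\ge5$, (7) says that $g_j:=c_{j+1}(4j+9)(4j+16)\ge21$. Here $g_5>21.4$ and $g_6>21.2$. Also
$$\frac{g_{j+1}}{g_j}=\frac{(2j+1)(4j+13)(j+5)}{(2j+4)(4j+9)(j+4)}>1\qquad(j\ge6),$$
because the numerator exceeds the denominator by $4j^2-9j-79$. This proves (7).

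For real $\theta$, let $w_j=B_j-(1-Z)+\theta$. Since $w_j=\Delta_j+w_{j+1}$, the Cauchy–Schwarz inequality and (7) give
$$\frac{w_j^2}{\rho_j}\le\Delta_j^2+\frac{w_{j+1}^2}{\rho_j-1}\le\Delta_j^2+c_{j+1}w_{j+1}^2+\frac{w_{j+1}^2}{\rho_{j+1}} .$$
Sum over $j\ge1$, using $w_j^2/\rho_j\to0$, and add $c_1w_1^2=w_1^2/2$ to both sides. With $\Gamma=\frac12+\frac1{4.51}$, we obtain
$$\Gamma(\delta+\theta)^2\le Q+\mathrm E[w_K^2]=Q+V+\theta^2.$$
The choice $\theta=\Gamma\delta/(1-\Gamma)$ gives $V+Q\ge\frac{651}{251}\delta^2\ge2.59\,\delta^2$.

*Proof of the second bound.* By (4) and $\sum_{j\ge1}\Delta_j\le B$,
$$\delta-0.108B\le\sum_{j\ge1}(\tau_j-0.108)_+\Delta_j\le\Bigl(Q\sum_{j\ge1}(\tau_j-0.108)_+^2\Bigr)^{1/2}.$$
Only $j\le27$ contribute to the last sum. The first ten terms total less than 0.356, and the others total less than 0.016. The bound follows because $1.62^2\cdot0.372<1$ and $1.62\cdot0.108<0.175$.

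*Proof of the third bound.* Let $\beta=56/81$. The generating function of $K$ gives
$$\operatorname{Var}(\beta^K)=\frac{65-5\sqrt{137}}{81}<0.28278^2$$
and
$$\operatorname{Cov}(B_K,\beta^K)=\frac19\mathrm E\bigl[5+4z-\sqrt{25+56z^2}\bigr]=\frac{40}9\,\mathrm E\frac{z(1-z)}{5+4z+\sqrt{25+56z^2}} .$$
Put $\zeta=z(1+z)$. The last denominator is at most $10+4.34\zeta$. After squaring, this assertion reduces to
$$3.4-12.4844z+2.9512z^2+18.8356z^3\ge0\qquad(0\le z\le1).$$
This holds because the cubic is convex, and at $z=0.42$ it has value above 0.07 and slope in $(-0.04,0)$.

Maximizing a quadratic shows that $(10+4.34\zeta)(1.445-0.35\zeta)\le15.715$. Since $\mathrm E[z(1-z)\zeta]=\Delta_1$ and $15.715\cdot0.28278<40/9$, the Cauchy–Schwarz inequality now gives
$$\sqrt V\ge1.445\,\delta-0.35\,\Delta_1 .$$
Finally, regularity says that $\Delta_1\le(1-B)/2=(Z-\delta)/2$. ∎

## Appendix B: Proof of Lemma 2

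We use only (4), (5) and (6). These are symmetric under exchanging $(Z,V)$ with $(B,Q)$ and the two transforms, so we may assume $Z\le B$. The case $Z=0$ is trivial. Put
$$x=\frac Z{Z+B}\in(0,\tfrac12],\qquad y=1-x,\qquad v=\sqrt{ZB}=(1+\delta)\sqrt{xy}.$$
By (5), the nonnegative ratios $r^\pm=Z^\pm B^\pm/(ZB)$ are
$$\begin{aligned}r^+&=x(1+x)+2x^2\delta-xy\delta^2-\tfrac xyQ,\\ r^-&=y(1+y)+2y^2\delta-xy\delta^2-\tfrac yxV.\end{aligned} \tag{8}$$
With $f(r,v)=r^{3/4}-0.16\,v\,r^{5/4}$, we must prove
$$f(r^+,v)+f(r^-,v)-1.699(1-0.16v)\le0. \tag{9}$$

We compare $(\delta,r^+,r^-)$ with the reference curve
$$\begin{aligned}d&=0.49x-0.32x^2,\\ R^+&=x+1.03x^2+0.348x^3-0.16x^4,\\ R^-&=2-2.4x-0.55x^2+1.328x^3-0.6x^4,\end{aligned}$$
and write $e=\delta-d$. On $[0,\frac12]$, $R^+$ increases. The sum $R^++R^-$ decreases, since its derivative increases to $-0.043$. Thus
$$0<R^+\le0.791\le R^-\le2,\qquad R^-/R^+\le y^2/x^2. \tag{10}$$
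The last inequality follows from
$$y^2R^+-x^2R^-=x(1-2x)(1-0.97x-0.252x^2+0.22x^3-0.22x^4).$$

### A. Two comparison inequalities

**Proposition 6.** We have
$$(r^+-R^+)+(r^--R^-)\le-e^2/x, \tag{11}$$
$$y^2(r^+-R^+)+x^2(r^--R^-)\le0. \tag{12}$$

*Proof of (11).* Set
$$a=1.62-0.175x,\qquad b=0.6188-0.60415x+0.056x^2.$$
Then $L:=1.62\delta-0.175Z=xb+ae$. We claim that
$$V\ge x^2b^2+2xabe+\tfrac78a^2e^2.$$
The right side equals $L^2-(L-xb)^2/8$. For $L\ge0$, the claim follows from (6). For $L<0$, the right side is nonpositive, because $|L|\le0.175x$ and $b\ge0.33$.

Now write $\frac xyQ+\frac yxV=\frac xy(V+Q)+\frac{1-2x}{xy}V$. By (6) and (8),
$$r^++r^-\le S+\ell e-\kappa e^2,$$
where, with $\gamma=2xy+2.59x/y$,
$$\begin{aligned}S&=2-2xy+2(1-2xy)d-\gamma d^2-(1-2x)xb^2/y,\\ \ell&=2(1-2xy)-2\gamma d-2(1-2x)ab/y,\\ \kappa&=\gamma+\tfrac78(1-2x)a^2/(xy).\end{aligned}$$
We bound these three quantities in turn.

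First,
$$xy\kappa\ge3.09x^2+2.05(1-2x)\ge1.5y,$$
since $3.09x^2-2.6x+0.55$ has negative discriminant. So $\kappa\ge1.5/x$.

Second,
$$y\ell/2=-0.002456+0.091925x-0.61957225x^2+1.8314925x^3-2.2796x^4+0.64x^5 .$$
In the nonnegative basis $\binom5j(2x)^j(1-2x)^{5-j}$, $0\le j\le5$, the coefficients of $1000\,y\ell/2$, rounded to two decimals, are
$$(-2.46,\ 6.74,\ 0.44,\ 1.55,\ 4.46,\ -4.93).$$
Those of $10y$ are $(10,9,8,7,6,5)$. Hence $|\ell|\le0.02$.

Third, the expression $\frac yx(R^++R^--S-0.0002x)$ expands to
$$\begin{aligned}&0.00271344-0.05332292x+0.3877539025x^2-1.252094445x^3\\&\qquad+1.8230816x^4-1.043072x^5+0.2048x^6 .\end{aligned}$$
Divide this polynomial by $(x-0.14)^2(x-0.39)^2$. The quotient is
$$0.86764608-0.825984x+0.2048x^2>0.$$
The remainder is coefficientwise at least $10^{-4}(1.268-6.447x+8.69x^2)$, which is positive because its discriminant is negative. Thus $S\le R^++R^--0.0002x$.

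Finally,
$$\ell e-\kappa e^2\le-e^2/x+\ell^2x/2\le-e^2/x+0.0002x,$$
and (11) follows.

*Proof of (12).* By (6) and (8),
$$\begin{aligned}y^2r^++x^2r^-&\le xy\bigl[1+2xy+4xy\delta-(3.59-2xy)\delta^2\bigr]\\&\le xy\Bigl[1+2xy+\frac{4x^2y^2}{3.59-2xy}\Bigr].\end{aligned}$$
Subtract the last expression from $y^2R^++x^2R^-$ and multiply by $(3.59-2xy)/x^2$. The result is
$$0.1077-0.87208x+1.75416x^2+1.69364x^3-7.4724x^4+5.512x^5-1.52x^6 .$$
On division by $(x-0.275)^2$, the remainder is coefficientwise at least $0.0014(1-x)$. The quotient is coefficientwise at least
$$1.4-1.3x-4.79x^2+4.67x^3-1.52x^4,$$
which decreases on $[0,\frac12]$ to $0.04125>0$. This proves (12). ∎

### B. Reduction to one variable

For $0\le v\le5/8$, the derivative $f_r=\frac34r^{-1/4}-\frac15vr^{1/4}$ decreases in $r>0$. On $0<r\le2$, we have $f_r\ge0.48$, and $\sqrt r\,f_r$ increases. By (10), therefore,
$$\omega:=\frac{f_r(R^+,v)}{f_r(R^-,v)}\in[1,\,y/x].$$
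Hence $\omega=1-w+wy^2/x^2$ for some $w\in[0,x]$. Adding $1-w$ times (11) to $w/x^2$ times (12) gives
$$\omega(r^+-R^+)+(r^--R^-)\le-ye^2/x .$$
By the concavity of $f$ in $r$,
$$f(r^+,v)+f(r^-,v)\le f(R^+,v)+f(R^-,v)-0.48\,ye^2/x .$$

Define the following functions of $x$ alone:
$$\bar v=(1+d)\sqrt{xy},\qquad T=(R^+)^{5/4}+(R^-)^{5/4}-1.699,$$
$$F=(R^+)^{3/4}+(R^-)^{3/4}-1.699-0.16\,\bar v\,T .$$
Since $v-\bar v=e\sqrt{xy}$, the left side of (9) is at most
$$F-0.16\,T\sqrt{xy}\,e-0.48\,ye^2/x\ \le\ F+(0.16\,Tx)^2/1.92 .$$

The function $T$ decreases, because $R^+$ increases, $R^++R^-$ decreases and $R^+\le R^-$. Direct evaluation gives
$$T(0)<0.68,\qquad T(0.16)<0.24,\qquad T(0.5)>-0.21.$$
Consequently $|T|x\le0.12$ and $(0.16\,Tx)^2/1.92<0.0002$. It remains to prove
$$F\le-0.0002\qquad(0\le x\le\tfrac12). \tag{13}$$

### C. Proof of (13)

Let primes denote derivatives with respect to $s=\sqrt x$. For $s>0$,
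$$F''=\sum_{R\in\{R^+,R^-\}}\bigl[f_r(R,\bar v)R''+f_{rr}(R,\bar v)R'^2\bigr]-0.32\,\bar v'T'-0.16\,\bar v''T .$$
Note that $\bar v\le5/8$. We bound the terms from below.

* For $R=R^+$, we have $R\ge x(1+x)$, $0\le R'\le2s(1+2.6x)$ and $R''\ge2(1+6x)$. Hence $2RR''\ge R'^2$. Also $f_{rr}\ge-f_r/(2R)$, because $\sqrt r\,f_r$ increases. The bracket is therefore nonnegative.

* For $R=R^-$, we have $R''\ge-4.8-6.6x+23x^2\ge-5.3$ and
$$0\ge dR/dx\ge-2.4-1.1x+2.78x^2\ge-2.51,$$
so $R'^2\le12.7$. Since $R\ge0.791$, we have $0<f_r\le0.8$ and $f_{rr}\ge-0.3$. The bracket is at least $-8.05$.

* For $g=s\sqrt{1-s^2}$, we have $0\le g\le\frac12$, $0\le g'\le1$ and $|g''|\le4$. Also $0\le d\le0.165$, $0\le d'\le0.34$ and $|d''|\le0.98$. Thus $\bar v'\ge0$ and $|\bar v''|\le6$. Since $T'\le0$ and $|T|\le0.68$, the last two terms total at least $-0.66$.

Therefore $F''\ge-9$. It follows that on an $s$-interval of length $h$, the function $F$ exceeds its larger endpoint value by at most $9h^2/8$. The following values of $-1000F$ are accurate to within 0.01.

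| $s$ | $-1000F$ | $s$ | $-1000F$ | $s$ | $-1000F$ |
|---|---|---|---|---|---|
| 0 | 17.21 | 0.325 | 1.21 | 0.55 | 1.40 |
| 0.05 | 15.16 | 0.35 | 1.15 | 0.575 | 1.27 |
| 0.1 | 10.88 | 0.375 | 1.17 | 0.6 | 1.15 |
| 0.15 | 7.02 | 0.4 | 1.26 | 0.625 | 1.07 |
| 0.2 | 4.14 | 0.425 | 1.36 | 0.65 | 1.11 |
| 0.225 | 3.10 | 0.45 | 1.46 | 0.675 | 1.37 |
| 0.25 | 2.32 | 0.475 | 1.52 | 0.7 | 1.96 |
| 0.275 | 1.76 | 0.5 | 1.54 | $1/\sqrt2$ | 2.20 |
| 0.3 | 1.40 | 0.525 | 1.49 | | |

For $s\le0.2$, the table gives
$$F\le-0.004+9(0.05)^2/8<-0.001.$$
For $s\ge0.2$, it gives
$$F\le-0.001+9(0.025)^2/8<-0.00029.$$
This proves (13), and hence (9) and Lemma 2. ∎

## Appendix C: Proof of Lemma 3

Let $\Omega_0,\dots,\Omega_k$ be obtained from the given pair by independent, uniformly chosen transforms. Put $\lambda=0.8495$ and $\xi_j=\min\{Z(\Omega_j),B(\Omega_j)\}$. By (4),
$$0.9\,(ZB)^{3/4}\le\Phi\le\tfrac12.$$
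By Lemma 1, all pairs from the first plus transform onward are regular. Conditioning on the time of that transform and applying Lemma 2, we obtain
$$\mathrm E[\Phi(\Omega_j)]\le\frac12\Bigl(2^{-j}+\sum_{i=1}^j2^{-i}\lambda^{j-i}\Bigr)\le2\lambda^j .$$
Since $\lambda<2^{-4/17}$, we can fix $h\ge10$ such that $\lambda\,2^{h_2(5/h)}\le2^{-4/17}$. Markov's inequality gives
$$\Pr\{\xi_j\ge2^{-h}\}\le3\cdot2^{3h/2}\lambda^j. \tag{14}$$

Let $J$ be the least index in $\{0,\dots,k+1\}$ such that $\xi_i<2^{-h}$ for all $J\le i\le k$. Suppose that $J=j\le k$ and $\xi_k>n^{-4}$.

Assume first that $\xi_j=Z(\Omega_j)$. A transform at most doubles $Z$, and $Z+B\ge1$. Hence $\xi_i=Z(\Omega_i)$ for all $j\le i\le k$. During this period, a plus transform increases $\log(1/\xi_i)$ by at least $h$, and a minus transform decreases it by at most 1. As $\log(1/\xi_k)<4k$, fewer than $5k/h$ of the last $k-j$ transforms are plus transforms. If instead $\xi_j=B(\Omega_j)$, the same argument applies with the two transforms exchanged.

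Thus, given the first $j$ transforms, at most $2^{kh_2(5/h)}$ of the $2^{k-j}$ continuations lead to the event under consideration. For $j\ge1$, the event $J=j$ also requires $\xi_{j-1}\ge2^{-h}$. Using (14), which covers the case $J=k+1$ as well, we find absolute constants $t_2$ and $t_0$ such that
$$\Pr\{\xi_k>n^{-4}\}\le t_2\,2^{kh_2(5/h)}\sum_{j=0}^{k+1}\lambda^j2^{j-k}\le t_0\bigl(\lambda\,2^{h_2(5/h)}\bigr)^k\le t_0n^{-4/17}.$$
Multiplying by $n$ proves the lemma. ∎
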